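\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title[Homology and systole of random 3-manifolds]{The homology of random hyperbolic 3-manifolds and the systole of their doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer four questions of Petri and Raimbault on the hyperbolic 3-manifold obtained by gluing $n$ truncated tetrahedra at random. With probability tending to one, this manifold has the integral homology of a handlebody and has tunnel number one. The valences of its edges follow the Poisson--Dirichlet law of parameter $1/2$. The systole of its double, multiplied by $n$, has a non-constant limit in distribution, and we give a closed formula for the limit of its expected value.
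\end{abstract}

\maketitle

\section{Introduction}

The \emph{homology} and the \emph{systole} are among the first invariants one computes for a hyperbolic 3-manifold. Their typical behaviour depends on how the manifold is chosen. For instance, the first homology group of a random Heegaard splitting \cite{DT} is typically finite and very large \cite{Kow}.

Petri and Raimbault \cite{PR} introduced a model in which complexity is measured by the number of tetrahedra. Their manifold $M_n$ is a random gluing of $n$ truncated tetrahedra. They proved that asymptotically almost surely (a.a.s.) it is hyperbolic, with a connected totally geodesic boundary of genus $g_n\sim n$, and they listed six questions about it. Roig-Sanchis then determined the limiting length spectrum of $M_n$ \cite{RS1} and the limit of its expected systole \cite{RS2}, which settled the second half of Question 3.

Those two results are governed by the short cycles in the dual graph of the gluing. Questions 1, 4 and 5 of \cite{PR}, and the first half of Question 3, depend on cycles of length comparable to $n$. We answer them in this article.

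The tetrahedra form an ideal triangulation of $M_n$, whose edges join the boundary to itself. The \emph{valence} of an edge is the number of tetrahedra around it, counted with multiplicity. Our first result describes the topology of $M_n$.

\begin{theorem}\label{thm:top}
The following hold a.a.s.
\begin{enumerate}
\item[(a)] $H_1(M_n,\partial M_n;\Z)=0$. Consequently $H_1(M_n;\Z)\cong\Z^{g_n}$ and $H_2(M_n;\Z)=0$.
\item[(b)] The complement of a regular neighbourhood of an edge of largest valence is a handlebody. The group $\pi_1(M_n)$ has a presentation with one relator, and both its rank and the Heegaard genus of $M_n$ equal $g_n+1$.
\end{enumerate}
\end{theorem}

Part (a) answers Question 4, and the strong form of Question 5: the first homology has no torsion at all.

For the other two results, let $\xi_1>\xi_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ of intensity $e^{-x}dx/(2x)$, and put $V_j=\xi_j/\sum_i\xi_i$. The law of $(V_j)_{j\ge1}$ is the Poisson--Dirichlet distribution $\mathrm{PD}(1/2)$. Let $DM_n$ be the double of $M_n$, and let $\sys(DM_n)=s_1\le s_2\le\cdots$ be the lengths of its unoriented primitive closed geodesics. We set these lengths to zero if $M_n$ is disconnected or not hyperbolic.

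\begin{theorem}\label{thm:sys}
For every $j\geq1$, as $n\to\infty$,
\[
n\,(s_1,\dots,s_j)\longrightarrow \frac{2\pi}{3}\Big(\frac1{V_1},\dots,\frac1{V_j}\Big)\quad\text{in distribution.}
\]
Moreover,
\[
\lim_{n\to\infty}n\,\E[\sys(DM_n)]
=\frac{2\pi}{3}\bigg(1+\frac14\int_0^\infty\frac{e^{-x}(1-e^{-x})}{x^2}\exp\Big(-\frac12\int_x^\infty\frac{e^{-u}}{u}\,du\Big)dx\bigg).
\]
\end{theorem}

Question 3 asks for an explicit sequence to which $\sys(DM_n)$ is asymptotic in probability. Since $V_1$ is not constant, there is no such sequence. The order of magnitude is $1/n$, and the factor in front stays random. A numerical quadrature, not used in the proofs, gives about $2.997$ for the limit above.

The last result answers Question 1.

\begin{theorem}\label{thm:PD}
Let $L_1\ge L_2\ge\cdots$ be the valences of the edges of $M_n$, followed by zeros. Then $(L_j/6n)_{j\ge1}$ converges in distribution to $(V_j)_{j\ge1}$.
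\end{theorem}

\subsection{Structure of the proofs}
We follow the plan of \cite{RS2}. It consists in translating the geometry into cycles of the dual graph, finding the limit law of these cycles, transferring it from the octahedral model to $M_n$, and showing that the gluings for which the transfer fails do not contribute to the expectation.

Here the relevant cycles are those that turn around the edges. They are too long for a Poisson approximation, so we observe them through a bounded number of faces. We leave these faces unglued and prove that the rest of the gluing joins their sides by an asymptotically uniform matching (Proposition \ref{prop:matching}). The Poisson law of short cycles lets us keep this conclusion when the dual graph is conditioned to be simple. Theorem \ref{thm:PD} follows.

The same proposition shows that the three sides of a face are asymptotically independent. This provides faces with two sides on a given long edge and the third on any other long edge, and such faces cancel handles. An obstruction to cancelling all the other handles would be a small dense subgraph of the dual graph, which does not exist. This gives Theorem \ref{thm:top}.

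For Theorem \ref{thm:sys}, we solve the gluing equations by deforming the octahedra, and find that an edge of very large valence $k$ has length close to $2\pi/k$. On the remaining gluings, an inequality of Miyamoto still forces the systole of the double to be small.

\subsection{Organization}
Section \ref{sec:model} describes the model and proves some preliminary estimates. Section \ref{sec:conv} contains the limit law and the proof of Theorem \ref{thm:PD}. Theorem \ref{thm:top} is proved in Section \ref{sec:top}. The two assertions of Theorem \ref{thm:sys} are proved in Sections \ref{sec:sys} and \ref{sec:exp}.

\subsection{Notes and references}
The best previous bounds that we know of are in \cite[Theorems 1.1 and 1.2]{PR}. They state that a.a.s.\ $b_1(M_n,\partial M_n)\le\theta(n)$ for any $\theta(n)\gg\log n$, and $\sys(DM_n)<n^{-1/4+\epsilon}$ for any $\epsilon>0$. Theorem \ref{thm:top}(a) was suggested by computer experiments of Dunfield reported there. We do not address Questions 2 and 6, on expansion and $L^2$-invariants.

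For random gluings of polygons, the vertex degrees follow $\mathrm{PD}(1)$, by work of Gamburd \cite{Gam}, Chmutov--Pittel \cite{CP} and Budzinski--Curien--Petri \cite{BCP}. The parameter $1/2$ is the classical one for the cycles formed by two uniform matchings; see \cite{Pip}. The matching in our model is far from uniform, since each gluing joins three pairs of sides at once. Revealing the gluing face by face is the peeling method of \cite{BCP}, which was already applied to this model in \cite{PR}. The use of cycle statistics to compute an expected systole goes back to Petri \cite{Pet}.

The description of $M_n$ as a Dehn filling of a union of octahedra comes from \cite{CFMP,PR}. In place of the Dehn filling estimates of \cite{PR,RS2}, we use the truncated tetrahedra of \cite{FP,Ush,LY}. The idea of confining the solution of their gluing equations to a box is taken from Feng--Ge--Hua \cite{FGH}, who treated triangulations with all valences at least ten.

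\section{The edges: a description in terms of cycles}\label{sec:model}

\subsection{The probabilistic model}
Take $n$ labelled oriented truncated tetrahedra. Pair their $4n$ hexagons uniformly at random, and glue each pair by one of the three orientation-reversing maps, chosen uniformly and independently. The result is a compact oriented manifold $N_n$. Its \emph{dual graph} has a vertex for each tetrahedron and an edge for each pair of hexagons. It is a 4-regular graph given by the configuration model. The manifold $M_n$ is $N_n$ conditioned on this graph being simple.

Let $X$ count the cycles of length one or two in the dual graph of $N_n$. By \cite{Bol}, its factorial moments satisfy
\begin{equation}\label{eq:poisson}
\E[X(X-1)\cdots(X-j+1)]\longrightarrow\lambda^j\quad(j\ge1),\qquad\lambda=15/4.
\end{equation}
In particular $\PP[X=0]\to e^{-\lambda}$. So upper bounds on probabilities, and on expectations of non-negative variables, pass from $N_n$ to $M_n$ up to a constant factor. We will also use the following.

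\begin{theorem}[{\cite[Theorems 1.1(a) and 1.2(d)]{PR}}]\label{thm:PR}
There is $c_s>0$ such that a.a.s.\ $M_n$ is connected, carries a hyperbolic metric with connected totally geodesic boundary, and has no closed geodesic shorter than $c_s$.
\end{theorem}

The metric is unique up to isometry, by Mostow rigidity.

\subsection{Edges and cycles}
In each tetrahedron, the hexagons meet along six segments, which we call \emph{slots}. A \emph{port} is a pair formed by a hexagon and one of its three slots. The gluing identifies the hexagons in pairs, giving $2n$ \emph{faces}. It identifies the ports in pairs, giving $6n$ \emph{sides}, three on each face. An \emph{edge} is a class of identified slots. We write $E_n$ for the number of edges and $k(e)$ for the valence of $e$.

Turning around $e$, we meet $k(e)$ slots and $k(e)$ sides in alternation. This traces a closed non-backtracking walk in the dual graph, the \emph{cycle} of $e$. Since the manifold is oriented, a direction for this cycle is the same as an orientation of $e$. In $M_n$ every valence is at least three.

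Suppose now that only some pairs of hexagons have been glued. The slots are then chained into closed edges and into \emph{arcs}, each of which ends at two ports of unglued hexagons. The \emph{arc graph} has the unglued hexagons as vertices and the arcs as edges. It is 3-regular, and at the start it consists of $n$ complete graphs on four vertices. Gluing a hexagon $h$ to a hexagon $v$ deletes these two vertices and joins the three ports of $h$ to those of $v$.

We can sample the gluing in steps. Suppose that $F$ hexagons remain to be paired. We choose one of them, $h$, by any rule depending on the past, and reveal its partner $v$ and the gluing map. Then $v$ is uniform among the other $F-1$ hexagons, and a given port of $h$ is joined to a uniform one of their $3(F-1)$ ports.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:sparse}
The following hold for $N_n$ and for $M_n$.
\begin{enumerate}
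\item[(a)] Fix $k_0$. With probability $1-O(1/n)$, no tetrahedron has two slots lying on edges of valence at most $k_0$.
\item[(b)] There is $c_0>0$ such that a.a.s.\ every non-empty subgraph of the dual graph with minimum degree at least three has at least $c_0n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
In $N_n$, any $k\le n$ prescribed pairs of hexagons are all present with probability at most $(2n)^{-k}$.

(a) Two slots of a tetrahedron lie on at least three of its hexagons. So the cycles through two such slots form a subgraph with at most $2k_0$ edges, minimum degree at least two, and a vertex of degree at least three. It has more edges than vertices. The expected number of such subgraphs is $O(1/n)$.

(b) A subgraph of minimum degree three on $s\le n/2$ vertices has at least $k=\lceil3s/2\rceil\le 2s$ edges. The probability that one exists is at most
\[
\binom ns\,2^{4s}(2k)^k(2n)^{-k}\le\Big(\frac{16en}{s}\Big)^s\Big(\frac{2s}{n}\Big)^{3s/2}=\Big(C\sqrt{s/n}\Big)^s.
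\]
If $C\sqrt{c_0}\le1/2$, the sum over $1\le s\le c_0n$ tends to zero by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:tails}
For $N_n$ and for $M_n$, we have $\E[E_n^2]=O(\log^2n)$, and $\PP[L_1\le n/t]\le C\,2^{-t/3}$ for all $t\ge1$, with $C$ an absolute constant.
\end{lemma}

\begin{proof}
Sample $N_n$ in steps. Call a step \emph{near} if $v$ is within distance two of $h$ in the arc graph. Given the past, this has probability at most $9/(F-1)$.

Let $\Psi$ be the number of closed edges plus the number of loops of the arc graph. Initially $\Psi=0$, and a step increases $\Psi$ by at most three. Consider a step that is not near. No arc joins $h$ to $v$, and an arc from $h$ and an arc from $v$ cannot have the same far end. So each new loop or closed edge contains an old loop at $h$ or $v$, which disappears. Hence $\Psi$ does not increase at such a step.

Let $Z_i$ be the number of near steps among the first $i$. We have shown that at most $3Z_i$ edges close during these steps. Also
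\[
\E[2^{Z_{2n}}]\le\prod_{i=1}^{2n}\Big(1+\frac9{2i-1}\Big)=O(n^{9/2}),\qquad
\E[2^{Z_n}]\le\Big(1+\frac9{2n}\Big)^n\le e^{9/2}.
\]
The first bound gives $\PP[E_n\ge3t]=O(n^{9/2}2^{-t})$, and so the estimate on $\E[E_n^2]$.

For the second assertion, keep choosing $h$ at an end of the same growing arc until it closes, and then pass to another arc. If $L_1\le n/t$, each arc closes within $n/t$ steps. Then $3Z_n\ge\lfloor t\rfloor$, and Markov's inequality concludes.
\end{proof}

\section{Convergence}\label{sec:conv}

The following proposition is the main probabilistic step.

\begin{prop}\label{prop:matching}
Fix $K\ge1$ and $b\ge0$. Start from a partial gluing with at most $b$ pairs. Declare $2K$ unglued hexagons \emph{reserved}, and assume that no arc has both ends on reserved hexagons. Glue all the other hexagons uniformly at random. The arcs then form a perfect matching of the $6K$ reserved ports. As $n\to\infty$, the law of this matching converges to the uniform law, uniformly in the initial data.
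\end{prop}

\begin{proof}
Call a hexagon \emph{free} if it is unglued and not reserved, and let $F$ be the number of free hexagons. The arc leaving a reserved port ends either at another reserved port, in which case the two are \emph{matched}, or at a port of a free hexagon, which we call a \emph{tip}. Order the reserved ports, and call the tip of the first unmatched one the \emph{head}. At each step, we take for $h$ the hexagon carrying the head. We fix $\delta\in(0,1)$ and stop when all reserved ports are matched or when $F<\delta n$. Distances always refer to the current arc graph, in which the reserved hexagons are included.

\smallskip
\emph{Step 1: special steps are rare.}
A hexagon is \emph{defective} if it carries a loop or is an end of two parallel arcs. Let $D$ be twice the number of loops plus the number of pairs of parallel arcs. There are at most $2D$ defective hexagons. A step creates at most three arcs, so it increases $D$ by at most six.

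Call a step \emph{special} if $v$ is within distance four of a reserved hexagon, or within distance one of a defective hexagon. At most $92K+8D$ choices of $v$ are special.

Consider a step that is not special. Then $v$ has three distinct neighbours $v_1,v_2,v_3$, none of them reserved or defective. They are at distance at least three from $h$, because $h$ is adjacent to a reserved hexagon. Number them so that the head is joined to the arc leading to $v_1$.
\begin{itemize}
\item If $h$ has no loop, the new arcs join the neighbours of $h$ to $v_1,v_2,v_3$. None is a loop, and none is parallel to another arc.
\item If $h$ has a loop, that loop disappears. One new arc joins a reserved hexagon to $v_1$, and is parallel to no other. The second joins $v_2$ to $v_3$, and is parallel to at most two others.
\end{itemize}
In both cases $D$ does not increase, no match is made, and the head moves to $v_1$.

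Let $S_i$ count the special steps among the first $i$, and let $S$ be their total number. After $i$ steps we have $D\le6b+6S_i$. Given the past, the next step is therefore special with probability at most $C(1+S_i)/(\delta n)$, where $C$ depends only on $K$ and $b$. There are at most $2n$ steps, so induction gives $\E[1+S]\le e^{2C/\delta}$. Thus $S\le\log n$ a.a.s.

As long as $S_i\le\log n$, the next step is special with conditional probability at most $p=C(1+\log n)/(\delta n)$. Since $2p+4np^2\to0$, we get that a.a.s.
\begin{equation}\label{eq:apart}
\text{every special step is immediately preceded by two non-special steps.}
\end{equation}

\smallskip
\emph{Step 2: the head is usually isolated.}
Call a step \emph{isolated} if, when it begins, $h$ has no loop, $h$ carries no tip other than the head, and no neighbour of $h$ carries a tip. We claim that a step immediately preceded by two non-special steps is isolated.

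After a non-special step, the head is on $v_1$ and the other two arcs at $v_1$ are unchanged. So $v_1$ has no loop and no other tip. In a second non-special step, the head is thus the only tip on $h$ or $v$, and no other tip moves. The new hexagon of the head again has no loop and no other tip. Its free neighbours were within distance two of $v$, so they were not adjacent to a reserved hexagon and carry no tip. This proves the claim.

In an isolated step, a match is made only if the head is glued directly to another tip, and it is then the only match made. Indeed, a match requires a tip on $v$, so $v$ is not adjacent to $h$. As $h$ has no loop, each new arc consists either of an arc at $h$ and an arc at $v$, or of two arcs at $h$ and a loop at $v$. Only one arc at $h$ comes from a reserved port. So the only possible match is the arc of the head joined directly to the arc of a tip on $v$.

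It follows that, in an isolated step, the head is matched with each of the other tips with the same conditional probability $1/(3(F-1))$.

\smallskip
\emph{Step 3: the process finishes in time.}
An isolated step makes a match with conditional probability at least $1/(3F)$, and at most $3K$ matches are made. Hence
\[
\E\Big[\sum_{\text{isolated steps}}\frac1{3F}\Big]\le3K.
\]
Suppose that $S\le\log n$ and that we stop because $F<\delta n$. Then $F$ has decreased by twos from $4n-O(1)$, and all but $2+2\log n$ steps were isolated. The sum is therefore at least $\frac16\log(4/\delta)-o(1)$. By Markov's inequality, we stop for this reason with probability at most $18K/\log(4/\delta)+o(1)$.

\smallskip
\emph{Conclusion.}
Matches are made only at special steps, so under \eqref{eq:apart} they are all made at isolated steps. Given the past, and given that an isolated step makes a match, the partner is uniform among the other unmatched ports. So for any perfect matching $\mu$,
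\[
\PP[\text{the final matching is }\mu]\le\frac1{(6K-1)(6K-3)\cdots1}+\frac{18K}{\log(4/\delta)}+o(1).
\]
Let $n\to\infty$ and then $\delta\to0$. The resulting upper bounds sum to one over all $\mu$, so each probability converges to its bound.
\end{proof}

We now apply this to randomly chosen faces. Let $f_1,f_2,\dots$ be independent uniform hexagons, independent of the gluing, each with its ports numbered in a uniformly random order. Each $f_i$ determines a co-oriented face with three numbered sides. The \emph{pattern} of $f_1,\dots,f_K$ records which of these $3K$ sides lie on the same edge. For two sides on the same edge, it also records whether the cycle of that edge crosses them in the same direction, relative to the co-orientations.

We compare it with the following \emph{limit pattern}. Sample $(V_j)_{j\geq 1}$. Give each side, independently, the colour $j$ with probability $V_j$, and a uniform sign. Two sides are on the same edge if they have the same colour. They are then crossed in the same direction if they have the same sign.

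\begin{prop}\label{prop:pattern}
For each $K$, the pattern of $f_1,\dots,f_K$ in $M_n$ converges in distribution to the limit pattern.
\end{prop}

\begin{proof}
We first work in $N_n$, conditioned on a partial gluing with at most $b$ pairs. Reveal the partners of $f_1,\dots,f_K$ and the corresponding gluing maps. With probability $1-O(1/n)$, the $2K$ hexagons obtained lie in distinct tetrahedra that the partial gluing does not touch. Reserve them and apply Proposition \ref{prop:matching}. The edges through the $3K$ sides are the alternating cycles of two matchings of the reserved ports: the fixed one given by the sides, and the asymptotically uniform one given by the arcs.

A uniform matching can be built by adding one side at a time. When $m$ sides are present, the next one has $2m+1$ equally likely options. It can form a cycle by itself, or be inserted into one of the $m$ arcs in one of two directions. So it starts a new edge with probability $\frac{1/2}{m+1/2}$. It joins a given edge containing $a$ sides with probability $\frac a{m+1/2}$, and does so in a uniform direction. This is the Chinese restaurant process of parameter $1/2$, whose partition is obtained by independent sampling from $\mathrm{PD}(1/2)$ \cite[Chapter 3]{Pit}. The pattern therefore converges to the limit pattern, uniformly over the partial gluing.

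It remains to condition on $X=0$. Let $A$ be the event that the pattern takes a given value, and let $q$ be the probability of that value in the limit. The presence of $j$ given cycles of length at most two is a disjoint union of events prescribing at most $2j$ glued pairs. Summing over such $j$-tuples and using \eqref{eq:poisson}, we get
\[
\E[\mathbf 1_A\,X(X-1)\cdots(X-j+1)]\longrightarrow q\lambda^j\qquad(j\ge0).
\]
The Bonferroni inequalities give $\PP[A\cap\{X=0\}]\to qe^{-\lambda}$, that is, $\PP[A\mid X=0]\to q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PD}]
Given $M_n$, the first sides of $f_1,\dots,f_K$ are independent and uniform among the $6n$ sides. Their partition into edges is thus an independent sample from the frequencies $(L_j/6n)_j$. By Proposition \ref{prop:pattern} it converges, for every $K$, to a sample from $(V_j)_j$. By Kingman's continuity theorem, convergence of all these sampled partitions is equivalent to convergence in distribution of the ranked frequencies \cite[Section 2.3]{Ber}.
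\end{proof}

\section{The topology of $M_n$}\label{sec:top}

Given an edge $e$, let $R(e)$ be the smallest set of edges that contains $e$ and has the following property: if two sides of a face lie on edges of the set, so does the third. Call a face \emph{mixed for $e$} if its three sides lie on $e$, and the cycle of $e$ crosses it twice in one direction and once in the other. We say that $e$ is \emph{generating} if $R(e)$ contains every edge and some face is mixed for $e$.

\begin{prop}\label{prop:gen}
For every $\epsilon>0$, a.a.s.\ every edge of $M_n$ of valence at least $\epsilon n$ is generating.
\end{prop}

\begin{proof}
Let $e_*$ be the edge containing the first side of $f_1$. Given $M_n$, it equals $e$ with probability $k(e)/6n$. So it is enough to prove that $e_*$ is generating a.a.s.

Call a face \emph{bad} if it has a side on an edge outside $R(e_*)$. By the definition of $R(e_*)$, a bad face has at least two such sides. In a tetrahedron adjacent to this face, the two corresponding slots lie on two further hexagons, which also belong to bad faces. So the bad faces form a subgraph of the dual graph with minimum degree at least three. By Lemma \ref{lem:sparse}(b), a.a.s.\ either there is no bad face, or at least $c_0n$ of the $2n$ faces are bad. The hexagons $f_2,\dots,f_J$ are independent of $M_n$ and $f_1$. Hence, for fixed $J$,
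\begin{equation}\label{eq:bad}
\PP[\text{some face is bad, but none of }f_2,\dots,f_J\text{ is}]\le(1-c_0/2)^{J-1}+o(1).
\end{equation}

Consider now the limit pattern for the infinite sequence $f_1,f_2,\dots$, and let $j_*$ be the colour of the first side. All the $V_j$ are positive. So almost surely, for every $j$, some face has colours $(j_*,j_*,j)$, and some face has colours $(j_*,j_*,j_*)$ and signs $(+,+,-)$.

Fix $J$ and $\eta>0$. By Proposition \ref{prop:pattern}, we can choose $K$ so that the following holds in $M_n$ with probability at least $1-\eta-o(1)$. One of $f_1,\dots,f_K$ is mixed for $e_*$, and for each edge $e$ containing a side of $f_2,\dots,f_J$, one of $f_1,\dots,f_K$ has its sides on $(e_*,e_*,e)$. On this event, none of $f_2,\dots,f_J$ is bad.

Together with \eqref{eq:bad}, this shows that $e_*$ fails to be generating with probability at most $\eta+(1-c_0/2)^{J-1}+o(1)$. Since $J$ and $\eta$ are arbitrary, the proposition follows.
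\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
By Lemma \ref{lem:tails} and Proposition \ref{prop:gen}, a.a.s.\ any edge $e_1$ of largest valence is generating. We work on this event and on that of Theorem \ref{thm:PR}. Write $M=M_n$, $E=E_n$ and $g=g_n$. The boundary is triangulated with $4n$ triangles and $2E$ vertices, so $g=n+1-E$.

Build $R(e_1)$ by adding one edge at a time. This gives an ordering $e_1,\dots,e_E$ of the edges, and faces $\phi_2,\dots,\phi_E$, such that $\phi_j$ has exactly one side on $e_j$ and its other two sides on edges among $e_1,\dots,e_{j-1}$.

(a) The cells of $M$ outside $\partial M$ are the edges, the faces and the tetrahedra. So $H_1(M,\partial M;\Z)$ is generated by the oriented edges, with one relation for each face. The relation of $\phi_j$ expresses $e_j$ in terms of earlier edges, so $e_1$ generates the group. The relation of a mixed face is $e_1+e_1-e_1=0$. Hence the group is trivial.

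By Lefschetz duality and universal coefficients, $H_2(M;\Z)\cong H^1(M,\partial M;\Z)=0$, and $H_1(M;\Z)\cong H^2(M,\partial M;\Z)$ is free. Its rank is $1-\chi(M)=g$.

(b) Remove regular neighbourhoods of all the edges. What remains is a thickening of the dual graph, that is, a handlebody of genus $n+1$ in which the faces are properly embedded discs. Each removed neighbourhood is a 2-handle. The attaching curve of the handle of $e$ meets a face once for each side of that face lying on $e$.

Put the handles back in the order $e_E,e_{E-1},\dots,e_2$. The disc $\phi_j$ is disjoint from the attaching curves of $e_{j+1},\dots,e_E$. So it is still properly embedded when we reach $e_j$, and it meets the attaching curve of $e_j$ exactly once. Attaching a 2-handle to a handlebody along a curve that meets a properly embedded disc once gives a handlebody of genus one less. By induction, the complement of a neighbourhood of $e_1$ is a handlebody of genus $n+2-E=g+1$.

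Thus $M$ is a handlebody of genus $g+1$ with one 2-handle attached. Its Heegaard genus is at most $g+1$, and $\pi_1(M)$ has a presentation with $g+1$ generators and one relator.

The rank is at most the Heegaard genus, so it remains to show that $g$ elements cannot generate $\pi_1(M)$. Otherwise, there is a surjection from the free group $F_g$ onto $\pi_1(M)$. By (a), it induces an isomorphism on $H_1$, and $H_2(\pi_1(M);\Z)=0$. Stallings' theorem \cite{Sta} says that a homomorphism which is bijective on $H_1$ and surjective on $H_2$ induces isomorphisms on all lower central quotients. As $F_g$ is residually nilpotent, our surjection is injective, and $\pi_1(M)$ is free. This is impossible, since the totally geodesic boundary provides a closed surface subgroup.
\end{proof}

\section{The systole for $DM_n$}\label{sec:sys}

\subsection{Deforming the octahedra}
Given six numbers $\ell=(\ell_{ij})_{1\le i<j\le4}$, put $x_{ij}=x_{ji}=\cosh\ell_{ij}$. Let $G$ be the symmetric matrix with $G_{ii}=1$ and $G_{ij}=-x_{ij}$. Its principal $3\times3$ minors are $-D_{ijk}$, where
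\[
D_{ijk}=2x_{ij}x_{ik}x_{jk}+x_{ij}^2+x_{ik}^2+x_{jk}^2-1\ge4.
\]
Suppose that all the $\ell_{ij}$ are positive and that $\det G<0$. Then $G$ has signature $(3,1)$, so it is the Gram matrix of a basis $u_1,\dots,u_4$ of Minkowski space. The set
\[
\Delta(\ell)=\Big\{y=\sum_it_iu_i:\ \langle y,y\rangle=-1,\ t_i\ge0\text{ and }\langle y,u_i\rangle\le0\text{ for all }i\Big\}
\]
is a compact hyperbolic truncated tetrahedron \cite{Ush,LY}. Its triangles lie in the planes $u_i^\perp$ and are perpendicular to the adjacent hexagons, which are right-angled. The slot $ij$ has length $\ell_{ij}$. At $\ell=0$ it degenerates to the regular ideal octahedron used in \cite{PR,RS2}.

The dihedral angle $\alpha_{12}$ at the slot $12$ is the angle between the projections of $u_3$ and $u_4$ to $\{u_1,u_2\}^\perp$. This gives
\begin{align}
\cos\alpha_{12}&=\frac{x_{13}x_{14}+x_{23}x_{24}+x_{12}(x_{13}x_{24}+x_{14}x_{23})-(x_{12}^2-1)x_{34}}{\sqrt{D_{123}D_{124}}},\label{eq:cos}\\
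\sin\alpha_{12}&=\sinh\ell_{12}\,\sqrt{\frac{-\det G}{D_{123}D_{124}}},\label{eq:sin}
\end{align}
and similarly for the other slots. Put $\ell_*=\cosh^{-1}(8)$. For $\epsilon>0$, let $\mathcal K_\epsilon$ be the compact set of those $\ell\in[0,\ell_*]^6$ with at most one coordinate larger than $\epsilon$.

\begin{lemma}\label{lem:angles}
There are $\epsilon_0\in(0,\ell_*)$ and $c_1,C_1>0$ such that, on $\mathcal K=\mathcal K_{\epsilon_0}$, we have $\det G<0$, the angles extend continuously, and:
\begin{enumerate}
\item[(i)] $c_1\ell_{ij}\le\alpha_{ij}\le C_1\ell_{ij}$;
\item[(ii)] $\alpha_{ij}=(1+o(1))\ell_{ij}$ as all six coordinates tend to zero;
\item[(iii)] $\alpha_{ij}>2\pi/3$ if $\ell_{ij}=\ell_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_{12}=x$ and the other five $x_{ij}$ equal one, then
\[
\det G=-8(1+x),\qquad\cos\alpha_{12}=\frac{3-x}{1+x}.
\]
For $x=8$ the cosine is $-5/9<-1/2$. By continuity, $\det G<0$ on $\mathcal K_{\epsilon_0}$ and (iii) holds, provided $\epsilon_0$ is small. Formula \eqref{eq:cos} extends the angles continuously to $\mathcal K$, and gives $\alpha_{12}=0$ when $x_{12}=1$. The square root in \eqref{eq:sin} is continuous and positive on $\mathcal K$, and equals one at $\ell=0$. This gives (ii), and (i) follows by compactness.
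\end{proof}

Fix an integer $k_0\ge2\pi/(c_1\epsilon_0)$. Let $\mathcal G_n$ be the event that no tetrahedron of $M_n$ has two slots on edges of valence at most $k_0$. By Lemma \ref{lem:sparse}(a), it has probability $1-O(1/n)$.

\begin{prop}\label{prop:metric}
On $\mathcal G_n$, the manifold $M_n$ has a hyperbolic metric with totally geodesic boundary in which every tetrahedron is some $\Delta(\ell)$ with $\ell\in\mathcal K$. The length $\ell(e)$ of every edge satisfies
\begin{equation}\label{eq:rough}
\frac{2\pi}{C_1k(e)}\le\ell(e)\le\frac{2\pi}{c_1k(e)}.
\end{equation}
If moreover $E_n\le\log^2n$, then $\ell(e)=(2\pi+o(1))/k(e)$, uniformly over the edges with $k(e)\ge n^{2/3}$.
\end{prop}

\begin{proof}
Put $b_e=\ell_*$ if $k(e)\le k_0$, and $b_e=\epsilon_0$ otherwise. On $\mathcal G_n$, a point of the box $\prod_e[0,b_e]$ assigns to each tetrahedron a vector in $\mathcal K$. Let $\Theta_e$ be the sum of the angles at the slots of $e$. It is a continuous function on the box, and it vanishes when $\ell(e)=0$.

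When $\ell(e)=b_e$, we have $\Theta_e>2\pi$. If $k(e)\le k_0$, this follows from (iii) and $k(e)\ge3$. Otherwise it follows from (i), since $k(e)c_1\epsilon_0>2\pi$.

So each function $\Theta_e-2\pi$ takes opposite signs on the two corresponding faces of the box. By the Poincar\'e--Miranda theorem, these functions have a common zero. All its coordinates are positive.

A right-angled hexagon is determined by the lengths of three alternate sides. Hence the tetrahedra given by this zero are glued by isometries, with total angle $2\pi$ around every edge. This defines a hyperbolic metric with totally geodesic boundary \cite{FP}. Summing (i) around $e$ gives \eqref{eq:rough}.

For the last assertion, note that at most $\sqrt n\,E_n$ tetrahedra meet an edge of valence at most $\sqrt n$. In every other tetrahedron, all six lengths are $O(n^{-1/2})$ by \eqref{eq:rough}, so (ii) applies. Using (i) in the exceptional tetrahedra, we obtain
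\[
2\pi=\Theta_e=\ell(e)\big((1+o(1))k(e)+O(\sqrt n\log^2n)\big).\qedhere
\]
\end{proof}

\subsection{The short geodesics}
An \emph{orthogeodesic} of $M_n$ is a geodesic arc perpendicular to the boundary at both ends. The edges are orthogeodesics in the metric above.

\begin{lemma}\label{lem:ortho}
On $\mathcal G_n$, every orthogeodesic of length less than $1/3$ is an edge.
\end{lemma}

\begin{proof}
Suppose that the orthogeodesic starts at a point $p$ of the triangle of $\Delta(\ell)$ lying in $u_1^\perp$. It is parametrized by $y(s)=p\cosh s-u_1\sinh s$. The coordinates $t_2,t_3,t_4$ of $y(s)$ remain non-negative. So it stays in $\Delta(\ell)$ until it reaches a plane $u_j^\perp$ with $j\ne1$, or until $t_1=0$.

In the first case it has reached $\partial M_n$, and ends there. It is then the common perpendicular of $u_1^\perp$ and $u_j^\perp$, which is an edge.

In the second case, write $y(s)=\sum_{i\ge2}t_iu_i$ and $\tau=t_2+t_3+t_4$. Since $1\le x_{ij}\le8$, we have
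\[
\sinh s=-\langle y(s),u_1\rangle\ge\tau,\qquad 1=-\langle y(s),y(s)\rangle\le8\tau^2.
\]
So $\sinh s\ge1/\sqrt8$, and $s>1/3$.
\end{proof}

\begin{proof}[Proof of the convergence in distribution in Theorem \ref{thm:sys}]
We may assume that $\mathcal G_n$ and the conclusions of Theorem \ref{thm:PR} hold. By Lemma \ref{lem:tails}, we may also assume that $E_n\le\log^2n$.

By the Margulis lemma, there is a universal $\mu>0$ such that the primitive closed geodesics of $DM_n$ shorter than $\mu$ are simple and pairwise disjoint. Let $\gamma$ be a primitive closed geodesic shorter than $\min(\mu,c_s,1/3)$. It is not contained in either copy of $M_n$, so it crosses $\partial M_n$ transversally. It therefore meets its mirror image, and must coincide with it. The reflection thus acts on $\gamma$ as a reflection of a circle, and $\gamma$ is the double of an orthogeodesic. By Lemma \ref{lem:ortho}, it is the double of an edge. Conversely, the double of an edge $e$ is a primitive closed geodesic of length $2\ell(e)$.

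Fix $j$. By Theorem \ref{thm:PD}, $L_j/6n$ converges in distribution to $V_j>0$. By Proposition \ref{prop:metric}, edges of valence less than $n^{2/3}$ have length at least a constant times $n^{-2/3}$, and the others have length $(2\pi+o(1))/k(e)$. Hence, a.a.s.,
\[
s_i=\frac{4\pi+o(1)}{L_i}\qquad(1\le i\le j).
\]
Theorem \ref{thm:PD} now gives the stated limit.
\end{proof}

\section{The expected value}\label{sec:exp}

As in \cite{RS2}, we need a bound on the systole that holds for every gluing. The logarithmic bound used there is not enough here. Both the expected systole and our bound on the probability that $\mathcal G_n$ fails are of order $1/n$.

For $0<\theta<\pi/3$, consider the regular truncated tetrahedron with dihedral angles $\theta$. Its triangles have total area $4(\pi-3\theta)$. By \eqref{eq:cos}, its slots have length $\ell_\theta$ with $\cosh\ell_\theta=\cos\theta/(2\cos\theta-1)$, so $\ell_\theta\sim\theta$ as $\theta\to0$. By Schl\"afli's formula, its volume is $W_\theta=v_8-O(\theta^2)$, where $v_8$ is the volume of the regular ideal octahedron.

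\begin{theorem}[Miyamoto, {\cite[Section 4]{Miy}}]\label{thm:Miy}
Let $M$ be a compact hyperbolic 3-manifold with totally geodesic boundary, all of whose orthogeodesics have length at least $\ell_\theta$. Then
\[
\vol(M)\ge\frac{W_\theta}{4(\pi-3\theta)}\,\area(\partial M).
\]
\end{theorem}

\begin{lemma}\label{lem:universal}
There is an absolute constant $C$ such that, for every gluing,
\[
\sys(DM_n)\le C\,\frac{E_n\log n}{n}.
\]
\end{lemma}

\begin{proof}
We may assume that $M_n$ is connected and hyperbolic. Since $\chi(\partial M_n)=2E_n-2n$, the boundary has area $4\pi(n-E_n)$.

Replacing each tetrahedron by a regular ideal octahedron gives a hyperbolic manifold $Y_n$ of volume $nv_8$, homeomorphic to the complement of the edges in $M_n$ \cite{CFMP,PR}. The manifold $DM_n$ is a Dehn filling of the double of $Y_n$. Dehn filling decreases volume \cite[Theorem 6.5.6]{Thu}, so $\vol(M_n)\le nv_8$.

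Put $\theta=3E_n/n$, and let $\theta_0>0$ be a small absolute constant. The manifold $DM_n$ contains an embedded ball of radius $\sys(DM_n)/2$, so $\sys(DM_n)=O(\log n)$. This proves the lemma when $\theta\ge\theta_0$.

Suppose that $\theta<\theta_0$. If every orthogeodesic had length at least $\ell_\theta$, Theorem \ref{thm:Miy} would give
\[
v_8\ge W_\theta\,\frac{1-\theta/3}{1-3\theta/\pi}.
\]
This is false for $\theta_0$ small, because $3/\pi>1/3$ and $W_\theta=v_8-O(\theta^2)$. So some orthogeodesic is shorter than $\ell_\theta=O(E_n/n)$, and its double is a closed geodesic of $DM_n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sys}]
By Lemmas \ref{lem:universal} and \ref{lem:tails} and the Cauchy--Schwarz inequality,
\[
\E\big[n\sys(DM_n)\mathbf 1_{\mathcal G_n^c}\big]\le C\log n\;\E[E_n^2]^{1/2}\,\PP[\mathcal G_n^c]^{1/2}=O\Big(\frac{\log^2n}{\sqrt n}\Big).
\]
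On $\mathcal G_n$, the bound \eqref{eq:rough} gives $n\sys(DM_n)\le4\pi n/(c_1L_1)$. By Lemma \ref{lem:tails}, the variables $n/L_1$ are uniformly integrable. The convergence in distribution proved in Section \ref{sec:sys} therefore implies
\[
\lim_{n\to\infty}n\,\E[\sys(DM_n)]=\frac{2\pi}3\,\E[1/V_1].
\]

To compute this, write $1/V_1=1+\xi_1^{-1}\sum_{i\ge2}\xi_i$. The largest point $\xi_1$ has density
\[
\frac{e^{-x}}{2x}\exp\Big(-\frac12\int_x^\infty\frac{e^{-u}}u\,du\Big).
\]
Given $\xi_1=x$, the other points form a Poisson process on $(0,x)$ with the same intensity, so their sum has expected value $(1-e^{-x})/2$. Integrating $(1-e^{-x})/(2x)$ against the density gives the formula of the theorem.
\end{proof}

\end{document}
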